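\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mech}{\textnormal{\textsc{Mech}}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}

\title{A short proof of the Nisan-Ronen conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Christodoulou, Koutsoupias, and Kov\'acs proved the conjecture of Nisan and Ronen that no deterministic truthful mechanism for makespan minimization on $n$ unrelated machines has approximation ratio below $n$. This work gives a short proof, which argues directly from weak monotonicity and uses no characterization of truthful mechanisms.
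\end{abstract}

\section{Introduction}

This work gives a short and self-contained proof of the Nisan-Ronen conjecture, first proved by Christodoulou, Koutsoupias, and Kov\'acs~\cite{CKK23}. The conjecture goes back to the paper that started \emph{algorithmic mechanism design}~\cite{NR01}. That paper asks how much an algorithm loses when its input is held by selfish participants, who must be given a reason to report it correctly.

Its test case is scheduling. Tasks have to be divided among $n$ unrelated machines so that the last machine finishes as early as possible, and each machine is the only one to know its processing times. The VCG mechanism, which sends every task to a fastest machine, is truthful and has approximation ratio $n$. Nisan and Ronen conjectured that no deterministic truthful mechanism does better, even with unlimited computation.

\begin{theorem}\label{thm:main}
For every $n$ and every $\rho<n$, there is a number $m$ such that no deterministic truthful mechanism for $n$ unrelated machines and $m$ tasks is $\rho$-approximate.
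\end{theorem}

Nisan and Ronen proved a lower bound of $2$. It was raised to $2.41$~\cite{CKV09}, $2.61$~\cite{KV07}, $2.75$~\cite{GHP20}, $3$~\cite{DS20}, and $1+\sqrt{n-1}$~\cite{CKK21b}, before the tight bound was reached in~\cite{CKK23}. To our knowledge, that is the only earlier proof of Theorem~\ref{thm:main}. It has two parts. An averaging argument finds a star of tasks, each of which the root of the star would accept at a high processing time. The Box Theorem then shows that, for a suitable such star, the root accepts all these tasks at once. The second part is by far the harder one. It rests on the characterization of mechanisms for two machines and two tasks~\cite{DS08,CKK20}, and it proceeds by induction on the size of the star, with a case analysis of the shapes of allocation regions.

We keep the framework of~\cite{CKK23}: multi-cliques in which every edge has an endpoint of value $0$, and a final star with a loop at its root. Our concluding count is a discrete form of their averaging argument, which is based on Young's inequality. What we replace is the Box Theorem. We first pass to a rule that gives a task to a machine that can do it for free whenever there is such a machine. For such a rule, three elementary moves erase a task without affecting the tasks parallel to it. One more application of weak monotonicity then shows that the rest of the star can affect only a bounded number of these parallel tasks. The characterization, the induction, the geometry, and the treatment of discontinuities are no longer needed. The price is a much larger number of tasks.

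\subsection{Further related work}

The bound $n$ was known earlier for anonymous mechanisms~\cite{ADL12}. Inputs in which machines are nodes and tasks are edges were studied in~\cite{CKK21}. Anastasiadis, Christodoulou, Koutsoupias, Kov\'acs, and Schecker~\cite{ACKKS26a} extended the Box Theorem to obtain a linear lower bound for universally truthful mechanisms with discrete support.

Closest to our technique are three recent proofs of the lower bound $(n+1)/2$ for truthful-in-expectation mechanisms, by Anastasiadis et al.~\cite{ACKKS26b}, by Li~\cite{Li26}, and by Wang, Xu, and Zhang~\cite{WXZ26}. Each passes to an auxiliary mechanism in which the interaction between tasks is limited. Both \cite{ACKKS26b} and \cite{WXZ26} do so by padding the input with tasks that some machine can do for free and averaging, and they then control the interactions by Laplace transforms. In particular, the Padding Lemma of~\cite{ACKKS26b} produces a fractional mechanism with a property called \emph{unique zeros}, and our Theorem~\ref{thm:clean} is a deterministic counterpart of that part of the lemma. The same paper also proceeds from independence among parallel edges to a statement about stars, as we do in Section~\ref{sec:stability}.

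Averaging produces fractional allocations, for which ratio $(n+1)/2$ is achievable~\cite{CKK10}, so these reductions do not by themselves give the bound $n$. We instead fix one good outcome of a random padding. The rule then stays deterministic, and this is also what allows an elementary argument in place of the transforms.

\section{Preliminaries}

There are $n$ machines and $m$ tasks. We assume $n\geq2$, since the case $n=1$ is trivial. An \emph{input} $t$ specifies a \emph{value}, or processing time, $t_i^e\geq0$ for every machine $i$ and task $e$. An allocation gives every task to one machine. The \emph{load} of a machine is the sum of its values for its tasks, the \emph{makespan} is the largest load, and $\opt(t)$ is the smallest makespan of any allocation. We write $[K]=\{1,\ldots,K\}$.

\subsection{Mechanism design setting}

A deterministic mechanism maps every reported input $t$ to an allocation and to a payment $P_i(t)$ for each machine $i$. Let $x_i^e(t)\in\{0,1\}$ indicate whether $i$ gets task $e$. The mechanism is \emph{truthful} if
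\[
P_i(t)-\sum_e x_i^e(t)\,t_i^e\;\geq\;P_i(u)-\sum_e x_i^e(u)\,t_i^e
\]
whenever $t$ and $u$ differ only in the values of machine $i$. It is \emph{$\rho$-approximate} if its makespan satisfies $\mech(t)\leq\rho\,\opt(t)$ for every $t$.\footnote{Some authors require this only when $\opt(t)>0$. Appending a fixed task of value $1$ for all machines then gives $\mech(t)\leq\rho(\opt(t)+1)$ for every $t$. The proof tolerates this additive term, which only changes the constants in Section~\ref{sec:clean} and adds $\rho nK$ to the bound of Lemma~\ref{lem:few}.}

\subsection{Weak monotonicity}

Adding the truthfulness inequality to the one with $t$ and $u$ exchanged cancels the payments. What remains is the following well-known condition~\cite{NR01,BCL06}, which is all we use about truthfulness.

\begin{definition}[Weak monotonicity]
An allocation function is \emph{weakly monotone} if, whenever $t$ and $u$ differ only in the values of machine $i$,
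\begin{equation}\label{eq:wmon}
\sum_e\bigl(x_i^e(u)-x_i^e(t)\bigr)\bigl(u_i^e-t_i^e\bigr)\leq0.
\end{equation}
\end{definition}

A task contributes to the sum only if its value changes and it also enters or leaves the set of tasks of $i$.

\section{The main argument}
\label{sec:main}

Let $G_\ell$ be the multi-clique whose nodes are the $n$ machines, with a set $E_{ij}=E_{ji}$ of $\ell$ parallel edges between every two nodes $i\neq j$ and with one loop at every node. Its edges, including the loops, are the tasks. An \emph{instance} $v$ specifies a value $v_i^e\geq0$ for every edge $e$ and every endpoint $i$ of $e$. A \emph{rule} maps each instance to an allocation of the edges to their endpoints, and $\opt(v)$ is the smallest makespan of such an allocation. Weak monotonicity and approximation are defined for rules as above.

The aim is to find a star in which every leaf has value $b$, the values of the root add up to about $(n-1)b$, and the root gets all the edges. If the loop at the root has value $b$ and all other edges can be done for free, then the makespan is about $nb$ while the optimum is at most $b$. We need two definitions.

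\begin{definition}[Clean rule]
A rule is \emph{clean} if, in every instance $v$, every edge $e\in E_{ij}$ with $v_i^e=0<v_j^e$ is allocated to $i$.
\end{definition}

\begin{definition}[Context and winnable edges]
A \emph{context} for the pair $\{i,j\}$ is a choice of values for all edges outside $E_{ij}$. Given a rule and a context $w$, let $W_{ij}(w;a,b)$ be the set of edges $e\in E_{ij}$ that are allocated to $i$ in \emph{some} instance with context $w$ in which $e$ has value $a$ for $i$ and value $b$ for $j$.
\end{definition}

Every edge goes to one of its endpoints, so
\begin{equation}\label{eq:cover}
W_{ij}(w;a,b)\cup W_{ji}(w;b,a)=E_{ij}.
\end{equation}

The main result follows from two theorems. The first, proved in Section~\ref{sec:clean}, allows us to work with clean rules.

\begin{theorem}[Clean Rule]\label{thm:clean}
Suppose that for every $m$ there is a truthful $\rho$-approximate mechanism for $n$ machines and $m$ tasks. Then for every $\ell$ there is a clean, weakly monotone, $\rho$-approximate rule for $G_\ell$.
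\end{theorem}

The second is proved in Section~\ref{sec:stability}. It says that if $i$ can win an edge, then $i$ is sure to get it on slightly better terms, even after it changes its values on other edges. The number of exceptional edges does not depend on $\ell$.

\begin{theorem}[Stability]\label{thm:stability}
Fix a clean, weakly monotone rule. Let $w,w'$ be contexts for $\{i,j\}$ that differ only in the values of $i$, with the absolute differences adding up to at most $D$. If $0\leq a'<a$ and $0\leq b<b'$, then
\[
\bigl|W_{ij}(w;a,b)\cap W_{ji}(w';b',a')\bigr|\leq\frac{3D}{a-a'}.
\]
\end{theorem}

Now fix integers $K\geq1$ and $\ell\geq2K$, and a clean, weakly monotone, $\rho$-approximate rule for $G_\ell$. Independently for every pair $\{i,j\}$, choose a uniformly random sequence of $2K$ distinct edges
\[
e_{ij}^1,\ldots,e_{ij}^K,\;e_{ji}^1,\ldots,e_{ji}^K\in E_{ij}.
\]
In the \emph{base instance}, each edge $e_{ij}^b$ has value $0$ for $i$ and value $b$ for $j$, and all remaining values are $0$. The \emph{star} $S_i^b$ consists of the loop at $i$ and the edges $e_{ij}^b$, $j\neq i$. A \emph{raise} of $S_i^b$ is an instance obtained from the base instance by replacing the values of $i$ on $S_i^b$ with integers from $\{0,\ldots,K\}$.

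For $i\neq j$ and $a,b\in[K]$, call the quadruple $(i,j,a,b)$ \emph{good} if $i$ gets $e_{ij}^b$ in every raise of $S_i^b$ in which its value for that edge is $a-1$. We bound the number of good quadruples from both sides.

\begin{lemma}\label{lem:few}
There are always at most $n(\rho-1)K(K+1)/2+n(n-1)K$ good quadruples.
\end{lemma}

\begin{proof}
Fix $i$ and $b$, and let $g_j$ be the number of $a$ for which $(i,j,a,b)$ is good. Consider the following raise of $S_i^b$. The loop has value $b$. If $g_j>0$, the value of $i$ for $e_{ij}^b$ is $a-1$, where $a\geq g_j$ is the largest number for which $(i,j,a,b)$ is good. If $g_j=0$, this value stays $0$. By goodness, the load of $i$ is at least $b+\sum_{j\neq i}(g_j-1)$.

The optimum is at most $b$: give the loop to $i$, each $e_{ij}^b$ to $j$, and every other edge to an endpoint of value $0$. Hence $\sum_{j\neq i}g_j\leq(\rho-1)b+n-1$. Summing over $i\in[n]$ and $b\in[K]$ gives the lemma.
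\end{proof}

\begin{lemma}\label{lem:many}
Let $C=6n(K+1)^n$. For all $i\neq j$ and $a,b\in[K]$,
\[
\Pr[(i,j,a,b)\text{ is good}]+\Pr[(j,i,b,a)\text{ is good}]\geq1-2C/\ell.
\]
\end{lemma}

\begin{proof}
Condition on the random choices for all pairs other than $\{i,j\}$. This fixes the context $w$ of the base instance for $\{i,j\}$. It also fixes the set of contexts $w'$ of the raises of $S_i^b$. There are $(K+1)^{n-1}$ of these, and each differs from $w$ only in the values of $i$, by at most $(n-1)K$ in total.

Let $W=W_{ij}(w;a-\frac12,b-\frac12)$, and let $X$ be the set of edges of $W$ that belong to $W_{ji}(w';b,a-1)$ for at least one of these contexts $w'$. By Theorem~\ref{thm:stability},
\[
|X|\leq(K+1)^{n-1}\cdot6(n-1)K\leq C.
\]
If $e_{ij}^b\in W\setminus X$, then no raise of $S_i^b$ in which $i$ has value $a-1$ for this edge gives it to $j$, so $(i,j,a,b)$ is good. The sets $W$ and $X$ are fixed by the conditioning, while $e_{ij}^b$ is still uniform in $E_{ij}$. So $(i,j,a,b)$ is good with conditional probability at least $(|W|-C)/\ell$.

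By symmetry, $(j,i,b,a)$ is good with conditional probability at least $(|W'|-C)/\ell$, where $W'=W_{ji}(w;b-\frac12,a-\frac12)$. Finally, $|W|+|W'|\geq\ell$ by~\eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that truthful $\rho$-approximate mechanisms exist for every $m$. By Theorem~\ref{thm:clean}, the two lemmas apply for all $K$ and all $\ell\geq2K$. The quadruples form $\binom n2K^2$ pairs $\{(i,j,a,b),(j,i,b,a)\}$, so the two bounds on the expected number of good quadruples give
\[
\binom n2K^2\Bigl(1-\frac{2C}{\ell}\Bigr)\leq n(\rho-1)\frac{K(K+1)}2+n(n-1)K.
\]
Let $\ell\to\infty$, divide by $nK^2/2$, and let $K\to\infty$. We get $n-1\leq\rho-1$, that is, $\rho\geq n$.
\end{proof}

The proof of Theorem~\ref{thm:clean} runs the given mechanisms only on multi-graphs, that is, on inputs in which at most two machines can process each task at a reasonable cost. So we also recover the corresponding strengthening in~\cite{CKK23}.

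\begin{corollary}
The lower bound $n$ holds even when the inputs are restricted to multi-graphs with loops.
\end{corollary}

\section{Proof of the Clean Rule theorem (Theorem~\ref{thm:clean})}
\label{sec:clean}

The idea is to hide every edge among many parallel copies, each of which is free for one endpoint. The copies do not increase the optimum, so the mechanism can give only a bounded number of them to the wrong endpoint, and it cannot tell which copy is the real edge.

It suffices to construct, for every \emph{finite} set $V$ of instances, a rule on $V$ that is clean, weakly monotone, and $\rho$-approximate there. Indeed, the space of all rules is a product of finite sets, one for each instance, and so it is compact. Each of the required conditions involves only one or two instances, so it defines a closed set. If any finitely many of the conditions can be met together, then all of them can.

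\subsection{The construction}

Fix $V$, and let $U>0$ be an upper bound on $\opt(v)$ for $v\in V$. Let $Z$ be the finite set of pairs $(0,z)$ and $(z,0)$, where $z$ is $1$ or a positive value that occurs in $V$. Let $z_0$ be the smallest such $z$.

For every non-loop edge $e$ of $G_\ell$, create $L$ tasks with the same endpoints, called the \emph{copies} of $e$. For every loop, create one task. Each task has value $\rho U+1$ for all machines other than its endpoints. Fix a truthful $\rho$-approximate mechanism for this number of tasks, and make the following random choices, all uniformly and independently:
\begin{itemize}
\item for every copy, a \emph{default} pair of endpoint values from $Z$;
\item for every non-loop edge $e$, one of its copies $r(e)$, called its \emph{representative}.
\end{itemize}
The representative $r(e)$ of a loop $e$ is its only task. For $v\in V$, let $\hat v$ be the input in which each $r(e)$ has the endpoint values of $e$ in $v$, and all other copies have their default values. On the instance $v$, our rule gives each edge $e$ to the machine that gets $r(e)$ on the input $\hat v$.

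Every default pair contains a $0$, so $\opt(\hat v)\leq\opt(v)\leq U$. The makespan of the mechanism on $\hat v$ is therefore at most $\rho\,\opt(v)<\rho U+1$. Hence all tasks go to their endpoints, and the rule is well defined and $\rho$-approximate. If two instances of $V$ differ only in the values of $i$, then the corresponding inputs differ only in the values of $i$ on representatives. So the rule inherits~\eqref{eq:wmon} from the mechanism.

\subsection{The rule is clean with positive probability}

Fix $v\in V$ and a non-loop edge $e$ that has one zero and one positive value in $v$. Its pair of values lies in $Z$. Call a copy of $e$ \emph{misplaced} on an input if the mechanism gives it to the endpoint whose value for it is positive.

Let $t$ be the input obtained from $\hat v$ by resetting $r(e)$ to its default values. Since $\opt(t)\leq U$, both endpoints of $e$ have load at most $\rho U$, so at most $2\rho U/z_0$ copies of $e$ are misplaced on $t$. All copies of $e$ have their default values in $t$, so $t$ is independent of the choice of $r(e)$. Therefore
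\[
\Pr[r(e)\text{ is misplaced on }t]\leq\frac{2\rho U}{z_0L}.
\]
Now condition on all representatives and on all defaults except that of $r(e)$. This determines $\hat v$, and with conditional probability $1/|Z|$ we have $t=\hat v$. Hence
\[
\Pr[r(e)\text{ is misplaced on }\hat v]\leq|Z|\cdot\Pr[r(e)\text{ is misplaced on }t]\leq\frac{2\rho U|Z|}{z_0L}.
\]
Neither the number of pairs $(v,e)$ nor any of $U$, $Z$, $z_0$ depends on $L$. By the union bound, for large $L$ there is an outcome of the random choices for which none of these events occurs. The rule given by this outcome is clean on $V$. \qed

\section{Proof of the Stability theorem (Theorem~\ref{thm:stability})}
\label{sec:stability}

Fix a clean, weakly monotone rule and two nodes $i\neq j$. In this section, an edge of $E_{ij}$ \emph{has values $(a,b)$} if its value is $a$ for $i$ and $b$ for $j$. Its \emph{siblings} are the other edges of $E_{ij}$. We first treat the case $w=w'$ and then deduce the theorem from it.

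\subsection{Independence of parallel edges}

\begin{lemma}\label{lem:siblings}
If $0\leq a'<a$ and $0\leq b<b'$, then $W_{ij}(w;a,b)$ and $W_{ji}(w;b',a')$ are disjoint for every context $w$.
\end{lemma}

\begin{proof}
The point is that the winner of an edge can keep it while all its siblings are erased.

\begin{claim*}
Let $e\in W_{ij}(w;a,b)$, $0\leq\bar a<a$, and $\bar b>b$. Then $i$ gets $e$ in the instance with context $w$ in which $e$ has values $(\bar a,\bar b)$ and all its siblings have values $(0,0)$.
\end{claim*}

The lemma follows from the claim. If $e$ belongs to both sets, take $\bar a=(a+a')/2$ and $\bar b=(b+b')/2$. Then the claim gives $e$ to $i$, and the claim with the roles of $i$ and $j$ exchanged gives $e$ to $j$ in the same instance.

To prove the claim, start from an instance with context $w$ in which $e$ has values $(a,b)$ and goes to $i$. Choose $\eta>0$ with $6\ell\eta\leq\min\{a-\bar a,\bar b-b\}$. In a \emph{move}, one of the two endpoints changes its value for one sibling $f$, and at the same time shifts its value for $e$ by $2\eta$ in favor of $i$: down if the mover is $i$, and up if it is $j$. If $e$ passes from $i$ to $j$ in a move, then $e$ contributes $+2\eta$ to the sum~\eqref{eq:wmon} of the mover, so $f$ must contribute at most $-2\eta$. Hence
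\begin{equation}\label{eq:move}
\text{$i$ keeps $e$ if $f$ does not change hands, or if the value of $f$ changes by at most $\eta$.}
\end{equation}

Take a sibling $f$ whose values are not $(0,0)$. Let $p$ be the endpoint that currently gets $f$, and let $q$ be the other one. The value of $q$ for $f$ is positive, since otherwise the clean rule would give $f$ to $q$. Make three moves on $f$:
\begin{enumerate}
\item $p$ changes its value to $0$;
\item $q$ changes its value to $\eta$;
\item $q$ changes its value to $0$.
\end{enumerate}
After each of the first two moves, $f$ has value $0$ for $p$ and a positive value for $q$, so the clean rule leaves it with $p$. The third move changes its value by $\eta$. By~\eqref{eq:move}, $i$ keeps $e$ throughout.

Do this for the siblings one after another. After fewer than $3\ell$ moves they all have values $(0,0)$, and each value of $e$ has shifted by less than $6\ell\eta$. Finally, let $i$ lower its value for $e$ to $\bar a$, and then let $j$ raise its value for $e$ to $\bar b$. By~\eqref{eq:wmon}, $e$ still goes to $i$.
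\end{proof}

\subsection{Changing the context}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $F=W_{ij}(w;a,b)\cap W_{ji}(w';b',a')$, $\delta=(a-a')/3$, and $\bar b=(b+b')/2$. Consider two instances, in both of which the edges of $E_{ij}\setminus F$ have values $(0,0)$:
\begin{itemize}
\item $u$ has context $w$, and all edges of $F$ have values $(a-\delta,\bar b)$;
\item $u'$ has context $w'$, and all edges of $F$ have values $(a-2\delta,\bar b)$.
\end{itemize}
By Lemma~\ref{lem:siblings}, $F\subseteq W_{ij}(w;a,b)$ is disjoint from $W_{ji}(w;\bar b,a-\delta)$, so $i$ gets all of $F$ in $u$. Likewise, $F\subseteq W_{ji}(w';b',a')$ is disjoint from $W_{ij}(w';a-2\delta,\bar b)$, so $i$ gets none of $F$ in $u'$.

The two instances differ only in the values of $i$. In the sum~\eqref{eq:wmon}, every edge of $F$ contributes $+\delta$, the other edges of $E_{ij}$ contribute $0$, and the edges outside $E_{ij}$ contribute at least $-D$ in total. Thus $\delta|F|\leq D$.
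\end{proof}

\begin{remark}
Compactness is only a convenience. For given $K$ and $\ell$, Sections~\ref{sec:main} and~\ref{sec:stability} can be carried out with $\eta=1/(72\ell)$ on the finite set $V$ of instances whose values are multiples of $\eta$ in $[0,K]$. This makes $m$ explicit, but doubly exponential in $n$, which is much larger than the number of tasks used in~\cite{CKK23}.
\end{remark}

\end{document}
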